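# Graphs with no induced subdivision of $K_4$: cutsets of size three and four colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lévêque, Maffray and Trotignon decomposed the graphs with no induced subdivision of $K_4$ using star cutsets and double star cutsets. We prove a stronger decomposition theorem in which every cutset has at most three vertices. We deduce their conjecture that these graphs are 4-colourable. The main step is a strengthened form of a minimum-degree conjecture of Trotignon.

## 1. Introduction

Graphs are finite, simple and non-null. "Contains" means "contains as an induced subgraph".

An *ISK4* is an induced subdivision of $K_4$. A graph is *series-parallel* if it has no $K_4$ minor. A *hole* is an induced cycle of length at least four. A *wheel* is a hole together with a vertex, its *centre*, that has at least three neighbours on the hole. A *prism* consists of two disjoint triangles joined by three disjoint paths, with no other edges.

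A *cutset* is a possibly empty vertex set whose deletion leaves a disconnected graph. It is a *star cutset* if one of its vertices is adjacent to all the others. It is a *double star cutset* if it is dominated by two adjacent vertices in it. A *proper 2-cutset* is a non-adjacent pair $\{a,b\}$ such that the other vertices split into non-empty sets $X,Y$ with no edges between them, and neither $X\cup\{a,b\}$ nor $Y\cup\{a,b\}$ induces an $a$–$b$ path.

A *rich square* consists of a hole $C$ of length four and at least two further components. Each component is either a vertex complete to $C$, or a path whose two ends are complete to two opposite edges of $C$, respectively, and which has no other edges to $C$.

### Previous results

The main theorem of Lévêque, Maffray and Trotignon [7] says that every ISK4-free graph is series-parallel, is the line graph of a graph of maximum degree at most three, or has a clique cutset, a proper 2-cutset, a star cutset or a double star cutset. They noted that the last two cutsets are hard to use and asked for a more powerful theorem. They also conjectured that ISK4-free graphs are 4-colourable.

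Stronger decompositions are known for subclasses: triangle-free graphs (Trotignon and Vušković [10]; Chudnovsky, Liu, Schaudt, Spirkl, Trotignon and Vušković [3]) and {diamond, bowtie}-free graphs (Liu, Sun and Wang [8]). In particular, [3] proves that every {ISK4, triangle, $K_{3,3}$}-free graph has a vertex of degree at most two.

For all ISK4-free graphs, Le [6] proved $\chi\le24$. The best previous bound is $\chi\le8$, by Chen, Chen, Cui, Feng and Liu [2]. In October 2026, Cui and Lan [4] proved the 4-colour conjecture for diamond-free graphs and recorded the general case as open.

Let $\mathcal D$ be the class of graphs that contain no ISK4, prism, $K_{3,3}$ or $K_{2,2,2}$. Trotignon conjectured that every graph in $\mathcal D$ has a vertex of degree at most three (see [6, Conjecture 1.3]).

### New results

Call a vertex **light** if it has degree at most two, or has degree three and lies in a triangle.

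**Theorem A.** *Every ISK4-free graph $G$ satisfies one of the following.*

1. *$G$ is complete bipartite, complete tripartite, or the line graph of a graph of maximum degree at most three.*
2. *$G$ has a clique cutset of size at most three or a proper 2-cutset.*
3. *$G$ has a light vertex whose neighbourhood is a cutset.*

*Moreover, if 1 and 2 fail and $G$ is neither series-parallel nor a rich square, then $G$ also has a star cutset.*

Every cutset in outcomes 2 and 3 has at most three vertices. Theorem A implies the main theorem of [7]. Indeed, a rich square has a double star cutset, and a complete bipartite or tripartite graph is series-parallel, is a line graph as in outcome 1, or has a star cutset.

**Theorem B.** *Every ISK4-free graph is 4-colourable, and a 4-colouring can be found in polynomial time.*

Both theorems rest on the following result.

**Theorem C.** *Every graph in $\mathcal D$ has a light vertex.*

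Theorem C proves Trotignon's conjecture. Its triangle-free case is the degree theorem of [3], which our proof does not use.

A 5-cycle with a universal vertex added belongs to $\mathcal D$. It has minimum degree three and chromatic number four, and it satisfies neither outcome 1 nor outcome 2. So the bounds are sharp and outcome 3 is necessary.

### Results used

* **(K1)** [7, Lemma 2.2] An ISK4-free graph that is not series-parallel contains a prism, a wheel or $K_{3,3}$.
* **(K2)** [5] A series-parallel graph has a vertex of degree at most two.
* **(K3)** [7, Lemmas 3.3, 6.1 and 7.2; also stated in 6, Lemmas 2.1 and 2.2] An ISK4-free graph that contains $K_{3,3}$, a prism or a rich square (such as $K_{2,2,2}$) is a rich square or satisfies outcome 1 or 2 of Theorem A.

The next three results are needed only for the last sentence of Theorem A. A *paw* is a triangle with a pendant edge.

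* **(K4)** [10, Theorem 2.2] A triangle-free ISK4-free graph is series-parallel or complete bipartite, or has a clique cutset of size at most two or a star cutset.
* **(K5)** [9] A connected paw-free graph is triangle-free or complete multipartite.
* **(K6)** [7, Lemma 8.1] An {ISK4, prism}-free graph that contains a paw has a star cutset.

The study of sectors of wheels follows [3, 7, 10]. Lemma 2.1 is a variant of the linking arguments in [3, 6]. An extremal choice of a wheel centre related to the one in Section 3 appears in [6]. The avoidable sets of Section 4 are modelled on avoidable vertices and paths; see [1].

### Notation

We identify vertex sets with the subgraphs they induce, and use $+$ and $-$ for adding and deleting vertices. The set $N(X)$ consists of the vertices outside $X$ with a neighbour in $X$, and $N[X]=X\cup N(X)$. For a path $P$, its interior is $P^*$, and $P[u,v]$ is its subpath from $u$ to $v$. Triangles count as induced cycles.

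**Throughout Sections 2–4, $G\in\mathcal D$, and "light" means light in $G$.**

## 2. Attachments to cycles

Let $C$ be an induced cycle. A vertex outside $C$ is *major* for $C$ if it has at least three neighbours on $C$, and *minor* otherwise. Exactly three neighbours would give an ISK4. So **a major vertex has at least four neighbours on $C$**, and only holes have major vertices.

A *sector* of a major vertex $a$ is a subpath $Q$ of $C$, of length at least one, whose ends are its only neighbours of $a$. Then $Q+a$ is an induced cycle.

An *attachment* of a set $X$ disjoint from $C$ is a vertex of $C$ with a neighbour in $X$. A *hub* of a graph $H$ is a vertex with at least four neighbours that each have degree at least three in $H$.

**Lemma 2.1.** *Let $C$ be an induced cycle, and let $X$ be a connected set disjoint from $C$ with at least three attachments. Then:*

*(a) $G[C\cup X]$ has a hub;*

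*(b) $X$ contains a major vertex, or some vertex of $C$ has at least two neighbours in $X$.*

*Proof.* The graph $G[C\cup X]$ has a $K_4$ minor, so it contains a wheel by (K1). The centre of that wheel is a hub. This proves (a).

Let $X$ be a minimal counterexample to (b). We show that $G[C\cup X]$ has maximum degree at most three, contrary to (a).

Suppose some $v\in X$ has two neighbours on $C$. Take a shortest path in $X$ from $v$ to another vertex with a neighbour on $C$. This path has at least three attachments, so it equals $X$, and the degree bound holds.

Otherwise the edges between $X$ and $C$ form a matching. There are exactly three of them, since otherwise we could delete a non-cut vertex of $X$. Let $t_1,t_2,t_3$ be their ends in $X$, and let $P$ be an induced $t_1$–$t_2$ path in $X$. If $t_3\in P$, then $X=P$. If not, then $X=P\cup P'$, where $P'$ is a shortest path in $X$ from $t_3$ to a vertex $z$ with a neighbour in $P$. By minimality, $z$ does not have two non-adjacent neighbours in $P$. In both cases the degree bound holds. ∎

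**Lemma 2.2.** *Let $a,b$ be distinct major vertices for $C$, and let $J$ be a sector of $a$ with $J^*\ne\emptyset$. Then $b$ does not have exactly two neighbours in $J$.*

*Proof.* Suppose it does. Then $a,b$ are non-adjacent, since otherwise $b$ has exactly three neighbours on $J+a$.

Let $p,p'$ be the ends of $J$. The two end edges of $J$ are distinct, so we may assume that $N(b)\cap J$ is not the end edge at $p'$. Let $p^+$ be the neighbour of $p$ in $C-J$. Both $a$ and $b$ have at least two neighbours on the path $C-J$. Hence there is an induced $a$–$b$ path $L$ with interior in $C-J-p^+$.

By Lemma 2.1(a), applied to the cycle $J+a$ and the set $L-a$, the graph $G[J\cup L]$ has a hub. Every vertex other than $p'$ has degree at most three in this graph. For $p'$ to be a hub, $b$ must be adjacent both to $p'$ and to the neighbour of $p'$ in $J$. This was excluded. ∎

**Lemma 2.3.** *Let $a$ be major for $C$, and let $J,Q$ be distinct sectors of $a$ with a common end $p$. Let $b\notin C+a$ have a neighbour in $J^*$, with $|N(b)\cap J|\ne2$. Let $W$ be a path from $b$ to a vertex $c\in Q-p$. Suppose that $W^*$ is disjoint from $C+a$, and that no edge other than the last edge of $W$ joins $W^*$ to $C+a$. Then $b$ is major for $Q+a$.*

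*Proof.* Suppose $b$ is minor for $Q+a$. If $b$ has a neighbour in $Q-p$, we may take $W$ to be a single edge. So every vertex of $Q-p$ has at most one neighbour in $W-c$.

Let $p'$ be the other end of $J$. Let $w,w'$ be the neighbours of $b$ in $J$ closest to $p,p'$, respectively. Then $w\ne p'$ and $w'\ne p$. Define the connected set

$$
X=\begin{cases}(W-c)\cup(J[p,w]-p)&\text{if }ab\in E(G),\\ (W-c)\cup(J[p,w]-p)\cup J[w',p']&\text{otherwise.}\end{cases}
$$

The vertex $a$ has exactly one neighbour in $X$, namely $b$ or $p'$.

The vertex $p$ also has exactly one neighbour in $X$. This is clear if $w\ne p$. If $w=p$, then $b$ has at least three neighbours in $J$, so $w'$ is not adjacent to $p$, and $b$ is the only neighbour of $p$ in $X$.

There are no edges between $J-p$ and $Q-p$, because $a$ has at least four sectors. Thus $a,p,c$ are attachments of $X$ on $Q+a$, no vertex of $Q+a$ has two neighbours in $X$, and no vertex of $X$ is major for $Q+a$. This contradicts Lemma 2.1(b). ∎

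## 3. Two configurations that force a light vertex

A **configuration of type I** is a triple $(x,R,m)$. Here $R$ is an induced tree, $m\in R$, $x\in N(R)$, and there is a set $S\subseteq N(x)-R$ such that:

* **(I1)** every edge leaving $R$ ends in $S+x$, except possibly one edge incident with $m$;
* **(I2)** any two vertices of $S$ are joined by a path whose interior avoids $N[R]\cup N[x]$.

Its *body* is $R$.

A **configuration of type II** is a quadruple $(x,T,C,e)$. Here $T$ is an induced tree, $x\notin T$, $C$ is a hole through $x$ with $C-x\subseteq T$, and $e\in C-x$. Its *body* $T^\circ$ is the union of the components of $T-(N(x)+e)$ that meet $C$. We require:

* **(II1)** some major vertex for $C$ is non-adjacent to $x$;
* **(II2)** every vertex outside $T$ with a neighbour in $T^\circ$ is major for $C$.

No vertex of $T$ is major for $C$, since a vertex of $T-C$ has at most one neighbour on the path $C-x$.

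**Proposition 3.1.** *The body of every configuration contains a light vertex.*

*Proof.* Choose a counterexample with the smallest body and, subject to that, of type I if possible.

### The counterexample has type I

Let it be $(x,R,m)$, and root $R$ at $m$. Let $u\in R$ be a neighbour of $x$, and let $R_u$ consist of $u$ and its descendants. Then $(x,R_u,u)$ has type I. By minimality, $m$ is the only neighbour of $x$ in $R$. We may assume that every vertex of $S$ has a neighbour in $R$.

A vertex of $R$ farthest from $m$ has at most one neighbour outside $S+x$. If $S+x$ were a clique, this vertex would be light, since $G$ has no $K_4$. So $S$ contains two non-adjacent vertices.

For $s\in S$, an *$s$-path* is a path in $R$ starting at $m$ whose last vertex is its only neighbour of $s$. Such a path forms an induced cycle with $x$ and $s$. Let $d(s)$ be the minimum length of an $s$-path.

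**(1)** *If $s,t\in S$ are distinct, $d(s)\le d(t)$, and $P$ is any $t$-path, then $s$ is major for $P+x+t$.*

Suppose not. As $s$ is adjacent to $x$, it has at most one neighbour on $P$. Let $P'$ be a shortest $s$-path. Since $d(s)\le d(t)$, the vertex $t$ has at most one neighbour on $P'$.

If $s$ has a neighbour on $P$, put $X=P$. Otherwise, if $t$ has a neighbour on $P'$, put $X=P'$. In the remaining case put $X=P\cup P'$. Each of $x,s,t$ has exactly one neighbour in the connected set $X$.

Let $L$ be an induced $s$–$t$ path as in (I2). The attachments of $X$ on the induced cycle $L+x$ are exactly $x,s,t$, so $X$ contains no major vertex. This contradicts Lemma 2.1(b) and proves (1).

Choose $y\in S$ with $d(y)$ maximum. Let $P$ be a $y$-path with last vertex $w$, and put $C=P+x+y$. By (1), every vertex of $S-y$ is major for $C$.

We claim that some vertex of $S-y$ is non-adjacent to $y$. Otherwise there are non-adjacent $a,b\in S-y$, both adjacent to $y$, and we may assume $d(a)\le d(b)$. Since $b$ is major for $C$, it has at least two neighbours on $P$. So its first neighbour $z$ on $P$ is not $w$. By (1), $a$ is major for $P[m,z]+x+b$, and hence has at least three neighbours on $P[m,z]$. Thus both $a$ and $b$ have neighbours in $P^*$. An induced $a$–$b$ path with interior in $P^*$ now forms an ISK4 with $x$ and $y$. This proves the claim.

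The set $R+x$ induces a tree. By the claim and (I1), the quadruple $(y,R+x,C,m)$ is a configuration of type II. Its body is contained in $R-m$, contrary to minimality.

### The counterexample has type II

Let it be $(x,T,C,e)$. Among the major vertices non-adjacent to $x$, choose $a$ so that its sector $J$ containing $x$ is as long as possible. Note that $x\in J^*$.

Every other major vertex $b$ has a neighbour in $J^*$. Otherwise $b$ is non-adjacent to $x$, and its sector through $x$ contains $J$. That sector then equals $J$, contrary to Lemma 2.2.

Let $p,p'$ be the ends of $J$, and let $Q,Q'$ be the other sectors of $a$ at $p,p'$, respectively. The sets $Q-p$ and $Q'-p'$ are disjoint, so we may assume $e\notin Q-p$. Let $q$ be the other end of $Q$, and let $q^+$ be its neighbour in $C-Q$.

Delete from $T$ all neighbours of $x$ and all vertices of $C$ outside $Q-p$. Let $R_0$ be the component of the remaining forest that contains $Q-p$. Then $R_0\subseteq T^\circ$. Since $T$ is a tree, the only edges between $R_0$ and $C-R_0$ are $qq^+$ and the edge of $Q$ at $p$. Put

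$$\Sigma=N(R_0)-\{a,p,q^+\}.$$

**(2)** *Every $b\in\Sigma$ has a neighbour in $J^*$, and $|N(b)\cap J|\ne2$.*

If $b\notin T$, then $b$ is major by (II2), and (2) follows from the choice of $a$ and Lemma 2.2. If $b\in T$, then $b$ is adjacent to $x$ by the definition of $R_0$. Its unique neighbour in the subtree $R_0\cup(C-x)$ lies in $R_0$, so $N(b)\cap J=\{x\}$. This proves (2).

Call $b\in\Sigma$ *exposed* if there is a path from $b$ to $Q-p$ with interior in $R_0-N(a)$. A shortest such path satisfies the hypotheses of Lemma 2.3, because $T$ is a tree and $x$ has no neighbour in $R_0$. Hence:

**(3)** *Every exposed vertex is major for $Q+a$.*

*Case 1: some exposed vertex is non-adjacent to $a$.* Consider $(a,R_0+p,Q+a,q)$. By (3), $Q+a$ is a hole and (II1) holds. The body is the component of $R_0-N(a)$ containing $Q^*$, and it does not contain $q$. Each of its neighbours outside $R_0+p$ therefore lies in $\Sigma$ and is exposed. So (II2) holds by (3). This configuration has body contained in $T^\circ-q$, contrary to minimality.

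*Case 2: every exposed vertex is adjacent to $a$.* Let $K$ be the component of $G[J^*\cup\Sigma\cup R_0]-N(a)$ containing $J^*$.

We claim that $N[K]$ is disjoint from $Q-p$. Otherwise there is a path from $J^*$ to $Q-p$ with interior in $K$. There are no edges between $J^*$ and $R_0$, so the last vertex of this path outside $R_0$ lies in $\Sigma\cap K$. That vertex is exposed and non-adjacent to $a$, a contradiction.

Let $R$ be the component of $R_0-N[K]$ containing $Q-p$, and put $S=N(R)-\{a,q^+\}$. Every $s\in S$ lies outside $K$. Moreover, $s=p$, or $s\in\Sigma$, or $s\in R_0\cap N[K]$. In each case $s$ has a neighbour in $K$. It follows that $s$ is adjacent to $a$: this is clear for $p$, and follows from the definition of $K$ in the other cases.

The connected set $K$ avoids $N[R]\cup N[a]$, so it supplies the paths required in (I2). Thus $(a,R,q)$ is a configuration of type I, with exceptional edge $qq^+$. Its body is contained in $T^\circ$, contrary to our choice of counterexample. ∎

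## 4. Minimal avoidable sets

A connected set $D$ is *avoidable* if any two vertices of $N(D)$ are joined by a path whose interior avoids $N[D]$. An induced path of this kind is called a *link*.

**Proposition 4.1.** *Let $D$ be inclusion-minimal among the avoidable sets that contain a cycle. If $D$ contains no light vertex, then every vertex of $N(D)$ is major for every induced cycle in $D$.*

*Proof.* Put $S=N(D)$. By Proposition 3.1, no configuration has its body in $D$.

### Step 1. Every $s\in S$ has a neighbour on every cycle in $D$.

Otherwise some component $D'$ of $D-N(s)$ contains a cycle. Each vertex of $N(D')$ is adjacent to $s$ or belongs to $S-s$. So it is joined to $s$ by a path whose other vertices avoid $N[D']$. Hence $D'$ is avoidable. Since $D'\ne D$, this contradicts minimality.

### Step 2. Every $x\in D$ has a non-neighbour in $S$.

Suppose $S\subseteq N(x)$, and let $R$ be a component of $D-x$. Then $R$ is avoidable, so it is a tree by minimality. For any $m\in R$, the triple $(x,R,m)$ has type I, a contradiction.

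### Step 3. No vertex of $S$ has exactly one neighbour on an induced cycle in $D$.

Suppose $\rho\in S$ has a unique neighbour $x$ on an induced cycle $C\subseteq D$. Choose $\rho$ and $C$ with $C$ shortest.

Put $Q=C-x$ and $Y=N(\rho)\cap D$. Let $T$ be the component of $D-Y$ containing $Q$. It is a tree by Step 1, and $N(T)\subseteq Y\cup(S-\rho)$.

Let $M$ be the set of vertices of $N(T)-x$ that are minor for $C$. For $y\in M$, let $L_y$ be the edge $y\rho$ if $y\in Y$, and a link from $y$ to $\rho$ if $y\in S$. The only edge between $L_y-y$ and $T+x$ is $\rho x$.

Say that $y\in M$ *reaches* $c\in Q$ if there is a $y$–$c$ path with interior in $T-(Q\cup N(x))$. Let $W(y,c)$ be a shortest such path. Since $T$ is a tree, no edge other than the last edge of this path joins its interior to $C$. For the same reason, paths of this kind that end at different vertices of $Q$ have disjoint interiors with no edges between them.

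**(3a)** *Each $y\in M$ reaches at most one vertex.*

Suppose not. Let $X$ be the union of the sets $W(y,c)-c$ over all $c$ reached by $y$. Add $L_y$ to $X$ if $y$ is non-adjacent to $x$. The attachments of $X$ are $x$ and the vertices reached by $y$, and each has exactly one neighbour in $X$. No vertex of $X$ is major. This contradicts Lemma 2.1(b).

**(3b)** *At most one vertex of $Q^*$ is reached by members of $M$.*

Suppose $y,y'\in M$ reach distinct $c,c'\in Q^*$, respectively. Put $W=W(y,c)$ and $W'=W(y',c')$. By (3a), $y\ne y'$, and $y$ has no neighbour in $Q-c$ or in the interior of $W'$. The symmetric statement holds for $y'$.

If neither $y$ nor $y'$ is adjacent to $x$, then $(W-c)\cup(W'-c')\cup L_y\cup L_{y'}$ contradicts Lemma 2.1(b).

Otherwise let $L$ be an induced $y$–$y'$ path in $L_y\cup L_{y'}$. By Lemma 2.1(a), the graph $H=G[C\cup W\cup W'\cup L]$ has a hub. Every vertex other than $x$ has degree at most three in $H$. The two ends of $Q$ have degree two in $H$, and the other neighbours of $x$ in $H$ lie in $\{y,y',\rho\}$. So $x$ is not a hub either. This proves (3b).

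**(3c)** *Every major vertex for $C$ is adjacent to $x$ and belongs to $S$.*

By (3b), choose $e\in Q$ so that no vertex of $Q^*-e$ is reached. Then $(x,T,C,e)$ satisfies (II2). It is not a configuration, so every major vertex is adjacent to $x$.

A major vertex outside $S$ would lie in $Y$. Together with one of its sectors contained in $Q$, it would form a shorter induced cycle in $D$ on which $\rho$ has exactly one neighbour. This proves (3c).

By Step 2, choose $t\in S$ non-adjacent to $x$. By Step 1, it has a neighbour $f\in Q$. By (3c) we have $t\in M$, and by (3a) it reaches only $f$. Let $u\ne f$ be an end of $Q$. Let $R$ be the component of $T-f$ containing $u$, and let $m$ be the neighbour of $f$ in $R$.

**(3d)** *No vertex of $M$ has a neighbour in $R$.*

Suppose otherwise. Take a shortest path $W$, with interior in $R$, from the set $M\cup((R-Q)\cap N(x))$ to $R\cap Q$. Let $y$ be its first vertex and $c$ its last.

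The interior of $W$ avoids $Q\cup N(x)$. The vertex $y$ has no neighbour in $Q-c$: this follows from (3a) if $y\in M$, and from the fact that $T$ is a tree if $y\in R$. Since $t$ does not reach $c$, we have $t\ne y$, and $t$ has no neighbour in $W-y$. Define a connected set $X$ as follows.

* If $y$ is non-adjacent to $x$, then $y\in M$. Put $X=(W-c)\cup L_y\cup L_t$.
* If $y\in S$ is adjacent to $x$, let $X$ be the union of $W-c$ and a link from $y$ to $t$.
* If $y\in D$ is adjacent to $x$, then $x$, $Q[u,c]$ and $W$ form a cycle in $D$. By Step 1, $t$ has a neighbour on this cycle, and that neighbour must be $y$. Put $X=(W-c)+t$.

In each case the attachments of $X$ on $C$ are exactly $x,c,f$, each has exactly one neighbour in $X$, and $X$ contains no major vertex. This contradicts Lemma 2.1(b) and proves (3d).

By (3c) and (3d), $N(R)-\{x,f\}\subseteq S\cap N(x)$. Since $D$ is avoidable, $(x,R,m)$ is a configuration of type I with exceptional edge $mf$. This contradiction completes Step 3.

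Now suppose that the proposition fails for an induced cycle $C\subseteq D$. Let $S_0\ne\emptyset$ be the set of vertices of $S$ that are minor for $C$. By Steps 1 and 3, each has exactly two neighbours on $C$. Call these two neighbours its *pair*.

### Step 4. Some vertex of $C$ is adjacent to every vertex of $S_0$.

Let $s,t\in S_0$ have different pairs, and let $L$ be a link between them. By Lemma 2.1(a), $G[C\cup L]$ has a hub. The hub must be a common neighbour of $s,t$ on $C$, and each of its two neighbours on $C$ must be adjacent to $s$ or $t$. Hence any two different pairs are consecutive edges of $C$.

Suppose the pairs have no common vertex. Then $C$ is a triangle $xuv$, and there are $r,s,t\in S_0$ with pairs $\{u,v\},\{x,u\},\{x,v\}$, respectively. Since $G$ contains no $K_{2,2,2}$, we may assume by symmetry that $s,t$ are non-adjacent. Let $L$ be a link from $t$ to $r$.

If $s$ has a neighbour on $L$, consider the triangle $xvt$ and the set $(L-t)+s$. Otherwise let $L'$ be a link from $s$ to $t$, and consider the triangle $xus$ and the set $L\cup(L'-s)$. In either case the set is connected, and each vertex of the triangle has exactly one neighbour in it. This contradicts Lemma 2.1(b).

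### Step 5. The final contradiction.

Let $x\in C$ be adjacent to every vertex of $S_0$. By Step 2, some vertex of $S$ is non-adjacent to $x$. That vertex is major for $C$, so $C$ is a hole.

Choose $\rho\in S_0$, with pair $\{x,x'\}$, and put $Y=N(\rho)\cap D$. By Step 1, $D-Y$ is a forest. By Step 3, no vertex of $Y$ has two neighbours in one component of this forest. Therefore $x'$, together with the components of $D-Y$ that meet $C$, induces a tree $T$ containing $C-x$.

If $x,x'$ are non-adjacent, put $e=x'$. Otherwise let $e$ be the neighbour of $x'$ on $C$ other than $x$. We show that $(x,T,C,e)$ has type II. Only (II2) remains to be checked. Note that $T^\circ\subseteq D-Y$.

Suppose that $y\notin T$ has a neighbour in $T^\circ$ and is minor for $C$. Then $y\in(S-\rho)\cup(Y-\{x,x'\})$. Let $W$ be a shortest path from $y$ to $T^\circ\cap C$ with interior in $T^\circ$, and let $c$ be its last vertex. No edge other than the last edge of $W$ joins $W^*$ to $C$.

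If $y$ had two neighbours in $C-c$, then $W-c$ would contradict Lemma 2.1(b). So $y$ has at most one neighbour in $C-c$.

Let $L$ be the edge $y\rho$ if $y\in Y$, and a link from $y$ to $\rho$ otherwise. The set $X=(W-c)\cup L$ has $x,x',c$ among its attachments. So $G[C\cup X]$ has a hub $h$. Every vertex of $X$ has degree at most three in this graph. Hence $h\in C$, and $h$ has at least two neighbours in $X$.

The vertex $c$ has only one neighbour in $X$. So $h$ is adjacent to both $y$ and $\rho$, and $h\in\{x,x'\}$. The attachments of $X$ are therefore exactly $x,x',c$. Since $h$ is a hub, both its neighbours on $C$ are attachments. Thus $xx'$ is an edge, and $c$ is a neighbour of $x$ or $x'$ on $C$. This gives $c\in N(x)+e$, contrary to $c\in T^\circ$.

Hence $(x,T,C,e)$ is a configuration with body in $D$, a contradiction. ∎

## 5. Proofs of the theorems

### Proof of Theorem C

Let $G\in\mathcal D$ be a graph with no light vertex and with as few vertices as possible.

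**(1)** *For every vertex $r$, the graph $G-N[r]$ has no cycle.*

Suppose a component of $G-N[r]$ contains a cycle. It is avoidable, because all its neighbours are adjacent to $r$. Choose inside it a minimal avoidable set $D$ containing a cycle.

By Proposition 4.1, every vertex of $N(D)$ has at least four neighbours in $D$. Every vertex of $D$ keeps its whole neighbourhood in $G[N[D]]$. So $G[N[D]]$ has no light vertex. It does not contain $r$, contrary to minimality. This proves (1).

**(2)** *The centre of every wheel in $G$ is complete to its hole.*

Suppose a vertex $r$ of the hole lies in the interior of a sector. There are at least four sectors, so some sector is disjoint from this one. Together with the centre, it gives a cycle in $G-N[r]$, contrary to (1). This proves (2).

Since $G$ has minimum degree at least three, (K1) and (K2) give a wheel, with hole $C=c_1\dots c_k$ and centre $a$. We claim that $N[a]=V(G)$.

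Suppose $r\notin N[a]$. By (1) and (2), $r$ has a neighbour in every edge of $C$. If $r$ is non-adjacent to some $c_i$, then $rc_{i-1}c_ic_{i+1}$ is a hole on which $a$ has exactly three neighbours, which is impossible. So $r$ is complete to $C$. If $k=4$, then $C+a+r$ is a $K_{2,2,2}$. If $k\ge5$, then $\{a,r,c_1,c_2,c_4\}$ induces an ISK4. This proves the claim.

It follows that $G-a$ is triangle-free. Every vertex of $G-a$ lies in a triangle with $a$ and is not light, so $G-a$ has minimum degree at least three. By (K1) and (K2), $G-a$ contains a wheel. By (2), this wheel contains a triangle, a contradiction. ∎

### Proof of Theorem A

Suppose outcomes 1 and 2 fail. By (K3), either $G\in\mathcal D$ or $G$ is a rich square.

In the first case, Theorem C gives a light vertex $v$. In the second case, $G$ is not complete tripartite, so some component outside the square is a path with distinct ends. Either end is a light vertex $v$.

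If $N(v)$ is not a cutset, then $V(G)=N[v]$. Then $G$ is $K_1$, a paw, or a complete bipartite or tripartite graph. All of these satisfy outcome 1. So outcome 3 holds.

For the last assertion, suppose also that $G$ is neither series-parallel nor a rich square. Then $G$ is connected and belongs to $\mathcal D$. If $G$ is triangle-free, (K4) gives a star cutset. Otherwise $G$ contains a paw by (K5), since it has no $K_4$ and is not complete tripartite. Then (K6) gives a star cutset. ∎

### Proof of Theorem B

We use induction on $n=|V(G)|$. The case $n\le4$ is trivial. Otherwise apply the first of the following cases that holds.

1. *$G$ has a vertex $v$ of degree at most three.* Colour $G-v$ and extend the colouring to $v$.

2. *$G$ has a clique cutset of size at most three.* Colour the two sides, each together with the clique. Permute the colours on one side so that the colourings agree on the clique.

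3. *$G$ has a proper 2-cutset $\{a,b\}$, with sides $X,Y$.* Let $G_X$ be $G[X\cup\{a,b\}]$ with the edge $ab$ added, and define $G_Y$ similarly. Since case 2 fails, $G$ is 2-connected, so there is an induced $a$–$b$ path with interior in $Y$. An ISK4 in $G_X$ must use $ab$, and replacing $ab$ by this path would give an ISK4 in $G$. So $G_X$ is ISK4-free, and so is $G_Y$. Colour both by induction. The vertices $a,b$ receive different colours in each, so the colourings can be combined after a permutation.

4. *None of the above holds.* By Theorem A, $G$ is complete bipartite, complete tripartite, or the line graph of a graph of maximum degree at most three. The first two are 3-colourable. In the last case $G$ has maximum degree at most four and no $K_5$, so Brooks' theorem gives a 4-colouring.

Each case can be detected and handled in polynomial time, using the standard constructive form of Brooks' theorem in case 4. Each reduction replaces a graph on $n\ge5$ vertices by one or two smaller graphs with at most $n+3$ vertices in total. By induction there are at most $\max(0,n-4)$ reductions. Hence the algorithm runs in polynomial time. ∎
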